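\documentclass{amsart}
\usepackage{amsmath,amssymb,amscd,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SL}{\overline{sl}}
\newcommand{\HH}{\mathit{HH}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\mindeg}{\operatorname{mindeg}}
\newcommand{\maxdeg}{\operatorname{maxdeg}}

\title{Quasipositive homogeneous links are positive}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We prove that a link is positive if and only if it is homogeneous and quasipositive, which answers a question of Baader. The reason is that the maximal self-linking number of a non-positive homogeneous link is at most $s-3$, where $s$ is the $s$-invariant. We obtain this estimate for a larger class of links by means of the triply graded homology. In particular, every quasipositive pseudo-alternating link is strongly quasipositive. We also prove a conjecture of Ito on the HOMFLYPT polynomials of homogeneous links, and sharpen the estimate for alternating links.
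\end{abstract}
\maketitle

\section{Introduction}
A link is \emph{positive} if some diagram of it has no negative crossing. It is \emph{quasipositive} if it is the closure of a product of conjugates of the positive generators of a braid group. Strongly quasipositive links lie between these two classes \cite{Nakamura, Rudolph-pos}. Cromwell's homogeneous links \cite{Cromwell} include all positive links and all alternating links. Baader \cite{Baader} showed that homogeneity is exactly what a strongly quasipositive knot needs in order to be positive. Building on \cite{Abe}, Abe and Tagami extended his result as follows.

\begin{thm}[{\cite[Theorem~1.3]{AT}}]\label{thm:AT}
For a non-split homogeneous link $L$ with $\sharp L$ components, each of the following is equivalent to the positivity of $L$.
\begin{enumerate}
\item $L$ is strongly quasipositive.
\item $L$ is quasipositive and $g_*(L)=g(L)$.
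\item $s(L)=2g_*(L)+\sharp L-1=2g(L)+\sharp L-1$.
\end{enumerate}
\end{thm}

Here $g$ is the three-genus, $g_*$ is the four-ball genus, and $s$ is the invariant of Rasmussen and Beliakova--Wehrli \cite{Rasmussen, BW}. All three conditions imply $g_*(L)=g(L)$. The problem is whether this assumption can be removed from (2).

\begin{question}[{Baader \cite{Baader}; see also \cite{Ito2}}]\label{q:Baader}
Is every quasipositive homogeneous link positive?
\end{question}

Orevkov \cite{Orevkov} gave an affirmative answer for alternating diagrams in which no two Seifert circles are joined by exactly one crossing. Ito \cite{Ito1} did so for homogeneous diagrams which realize the maximal self-linking number. In \cite{Ito2}, the question is recorded as open even for alternating links. Iida and Suzuki \cite{IS} recently showed that every quasipositive knot with $g_*=g$ is strongly quasipositive, but there the equality of the genera is again an assumption.

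We answer Question~\ref{q:Baader} in full. Let $\SL(L)$ be the maximal self-linking number of $L$. Let $\chi_4(L)$ be the largest Euler characteristic of a smooth oriented surface in $B^4$, without closed components, bounded by $L$.

\begin{thm}\label{thm:main}
For any link $L$, split or not, the following are equivalent.
\begin{enumerate}
\item $L$ is positive.
\item $L$ is homogeneous and quasipositive.
\item $L$ is homogeneous and $\SL(L)=-\chi_4(L)$.
\item $L$ is homogeneous and $\SL(L)=s(L)-1$.
\end{enumerate}
If they hold, then every reduced homogeneous diagram of $L$ is positive.
\end{thm}

The proof uses only a weak consequence of homogeneity, and it gives the next theorem as well. We call a Seifert surface \emph{quasinegative} if its mirror image is a quasipositive surface.

\begin{thm}\label{thm:surface}
Let $F$ be a Seifert surface for $L$ which consists of a disk $E$ and two disjoint families of bands attached to $E$. Let $F_+$ and $F_-$ be the unions of $E$ with the first and the second family, respectively. Suppose that $F_+$ is quasipositive and $F_-$ is quasinegative. Then $s(L)=b_1(F_+)-b_1(F_-)$. If $F_-\neq E$, then
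\[ \SL(L)\le s(L)-3, \]
and hence $L$ is not quasipositive.
\end{thm}

The two families may be linked with each other in any way. We apply this to the pseudo-alternating links of \cite{MM} and the $\cT$-homogeneous links of \cite{Rudolph-Hopf}. Both classes contain non-homogeneous links \cite{AT, BT}.

\begin{thm}\label{thm:pseudo}
\begin{enumerate}
\item A pseudo-alternating link is quasipositive if and only if it is strongly quasipositive.
\item A $\cT$-homogeneous link is quasipositive if and only if it is $\cT$-positive.
\item Let $F_+$ be a connected quasipositive surface and $F_-$ a connected quasinegative surface other than a disk. Then no Murasugi sum of $F_+$ and $F_-$ has quasipositive boundary.
\end{enumerate}
\end{thm}

Bode and Tru\"ol \cite{BT} proved (2) with ``strongly quasipositive'' in place of ``quasipositive''.

We also study the HOMFLYPT polynomial $P_L(v,z)$. Ito \cite{Ito2} proved that homogeneous links satisfy $\mindeg_vP_L\le s(L)\le 1-\chi_4(L)$. He conjectured that $\mindeg_vP_L$ attains either bound only in the positive case, and he pointed out that this would answer Question~\ref{q:Baader}. We prove his conjecture. This gives a second, elementary proof of Theorem~\ref{thm:main}.

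\begin{thm}\label{thm:homfly}
If a homogeneous diagram of $L$ has a negative crossing which is not nugatory, then $\mindeg_vP_L\le s(L)-2$. Consequently, for a homogeneous link $L$, each of the equalities $\mindeg_vP_L=s(L)$ and $\mindeg_vP_L=1-\chi_4(L)$ holds if and only if $L$ is positive.
\end{thm}

For alternating links, we determine the difference between $s-1$ and $\SL$ up to a factor of two. Let $O_+(D)$ be the number of connected components left after smoothing all negative crossings of a diagram $D$.

\begin{thm}\label{thm:alt}
Let $D$ be a connected reduced alternating diagram of $L$ with at least one negative crossing. Then
\[ O_+(D)\le s(L)-1-\SL(L)\le 2O_+(D)-2. \]
For each value of $O_+(D)\ge 2$, every even integer in this range occurs.
\end{thm}

The upper bound here is immediate from known results; the lower bound is the point. We do not obtain an exact formula (see Question~\ref{q:exact}).

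The paper is arranged as follows. Section~\ref{sec:prelim} collects facts on the self-linking number and homogeneous links. Section~\ref{sec:HHH} prepares the triply graded homology, and Section~\ref{sec:key} uses it to prove the key estimate. Theorem~\ref{thm:main} is proved in Section~\ref{sec:positive}, and Theorems~\ref{thm:surface} and \ref{thm:pseudo} in Section~\ref{sec:pseudo}. Section~\ref{sec:homfly} contains the proofs of Theorems~\ref{thm:homfly} and \ref{thm:alt}.

All links and diagrams are oriented, and smoothing always means the oriented smoothing. The mirror image of $L$ is written $\overline{L}$.

\section{The self-linking number and homogeneous links}\label{sec:prelim}
In this section, we fix notation and recall some known facts.

\subsection{The self-linking number and the $s$-invariant}
For a diagram $D$, let $c_\pm(D)$ be the numbers of positive and negative crossings, $w(D)$ the writhe, and $O(D)$ the number of Seifert circles. Define $O_-(D)$ in the same way as $O_+(D)$, by smoothing the positive crossings. We have
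\[ \SL(L)=\max\{w(D)-O(D)\mid D\text{ is a diagram of }L\}, \]
and by \cite{Yamada} the maximum is attained by a closed braid.

The $s$-invariant vanishes on the unknot and satisfies $s(L_1\sqcup L_2)=s(L_1)+s(L_2)-1$. If $S$ is a cobordism from $L_0$ to $L_1$ each of whose components meets $L_0$, then $s(L_1)\ge s(L_0)+\chi(S)$ (see \cite{BW, MMSW}). Hence smoothing one crossing changes $s$ by at most one, and $s(L)\le 1-\chi_4(L)$. Kawamura--Lobb's inequality \cite{Kawamura, Lobb}, applied to each connected component of $D$, gives $w(D)-O(D)+1\le s(L)\le w(D)+O(D)-1$. Thus
\begin{equation}\label{eq:bennequin}
\SL(L)+1\le s(L)\le \min\{1-\chi_4(L),\ -\SL(\overline L)-1\}.
\end{equation}
Put
\[ \delta(L)=s(L)-1-\SL(L)\ge 0. \]

\begin{lem}\label{lem:delta}
\begin{enumerate}
\item If $L$ is quasipositive, then $\SL(L)=-\chi_4(L)$ and $\delta(L)=0$.
\item $\delta(L_1\sqcup L_2)=\delta(L_1)+\delta(L_2)$.
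\end{enumerate}
\end{lem}
\begin{proof}
(1) The closure of a product of $m$ conjugates of positive generators on $n$ strands bounds a ribbon surface of Euler characteristic $n-m$ \cite{Rudolph-braided}. So $-\chi_4(L)\le m-n\le\SL(L)$, and \eqref{eq:bennequin} gives the claim.

(2) In a closed braid representing $L_1\sqcup L_2$, the signs of the crossings between $L_1$ and $L_2$ add up to zero. Hence $w-O$ is the sum of the values for the two sub-braids. Therefore $\SL$ is additive under split union, and so is $s-1$.
\end{proof}

\subsection{Homogeneous links}
The \emph{Seifert graph} of $D$ has a vertex for each Seifert circle and a signed edge for each crossing. A crossing is nugatory exactly when its edge is a bridge. Changing a nugatory crossing does not change the link. A diagram is \emph{reduced} if it has no nugatory crossing.

A diagram is \emph{homogeneous} if no cycle of its Seifert graph contains edges of both signs. For a connected diagram, this is equivalent to being a $*$-product of positive diagrams and negative diagrams, where connected sums count as $*$-products \cite{Cromwell, AT}. A link is homogeneous if it has a homogeneous diagram.

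\begin{lem}\label{lem:tree}
Let $D$ be a connected homogeneous diagram and $\Gamma$ a spanning tree of its Seifert graph. Let $\cP$ and $\cN$ be the sets of positive and negative crossings outside $\Gamma$, and put $p=|\cP|$ and $q=|\cN|$.
\begin{enumerate}
\item After smoothing $\cN$, every negative crossing is nugatory. After smoothing $\cP$, every positive crossing is nugatory.
\item $q=0$ if and only if all negative crossings of $D$ are nugatory.
\item $p=c_+(D)-O_-(D)+1$, $q=c_-(D)-O_+(D)+1$ and $O_+(D)+O_-(D)=O(D)+1$.
\end{enumerate}
\end{lem}
\begin{proof}
A cycle through a negative edge has only negative edges. If it avoided $\cN$, it would lie in $\Gamma$, which is impossible. The same holds with the signs reversed, and (1) follows. An edge outside $\Gamma$ is not a bridge, so (2) follows from (1).

The ends of an edge in $\cP$ are joined in $\Gamma$ by a positive path. So deleting the negative edges leaves as many components of $\Gamma$ as of the whole graph, namely $O_+(D)$. Hence $\Gamma$ has $O_+(D)-1$ negative edges. Likewise it has $O_-(D)-1$ positive edges. This proves (3).
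\end{proof}

\section{The triply graded homology}\label{sec:HHH}
In this section, we recall the homology of Khovanov and Rozansky \cite{KR} in the form given by Khovanov \cite{Khovanov}, and prove three lemmas. They are versions of Rasmussen's spectral sequences $E(1)$ and $E(-1)$ \cite{Rasmussen-diff}, which were predicted in \cite{DGR}. Since we need their naturality, we give direct proofs. The internal grading plays no role and is omitted.

\subsection{Definition}
Let $\mathfrak h\subset\R^n$ be the hyperplane spanned by the roots $\alpha_i=e_i-e_{i+1}$, and let $R=\operatorname{Sym}(\mathfrak h)$. Let $R^i\subset R$ be the ring of invariants of the transposition $(i\ i+1)$, and put $B_i=R\otimes_{R^i}R$. Let $\mu\colon B_i\to R$ be the multiplication, and let $\lambda\colon R\to B_i$ be the bimodule map with $\lambda(1)=\frac12(\alpha_i\otimes1+1\otimes\alpha_i)$. Consider the complexes
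\[ T_i=[\,\underline{B_i}\xrightarrow{\ \mu\ }R\,],\qquad
T_i^{-1}=[\,R\xrightarrow{\ \lambda\ }\underline{B_i}\,],\qquad
K_i=[\,R\xrightarrow{\ \alpha_i\ }\underline{R}\,], \]
where the underlined terms have cohomological degree $0$. Since $\mu\lambda=\alpha_i$, the pair $(\mathrm{id},\mu)$ is a surjective chain map
\begin{equation}\label{eq:pi}
\pi\colon T_i^{-1}\longrightarrow K_i.
\end{equation}
Its kernel is $J_i=\ker\mu$, placed in degree $0$. The bimodules $B_i$ and $J_i$ are free as left modules and as right modules.

Let $\mathcal B$ be the category of finite direct sums of bimodules $B_{i_1}\otimes_R\dots\otimes_RB_{i_m}$ with $m\ge0$. For a braid word $\beta$ on $n$ strands, replace each letter $\sigma_i^{\pm1}$ by $T_i^{\pm1}$ and take the tensor product over $R$. The result is the Rouquier complex $C(\beta)$, a bounded complex in $\mathcal B$.

Choose an orthonormal basis $x_1,\dots,x_{n-1}$ of $\mathfrak h$. On a bimodule $M$, write $x_a$ and $x_a'$ for the left and right multiplication by $x_a$. Let $\Lambda$ be the exterior algebra of $\mathfrak h$, with corresponding generators $\theta_a$ and contractions $\iota_a$. On $M\otimes\Lambda$ define
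\[ d_+=\sum_a(x_a-x_a')\,\theta_a\wedge,\qquad d_-=\sum_a(x_a+x_a')\,\iota_a. \]
Both operators square to zero and are independent of the orthonormal basis. The cohomology of $d_+$ in exterior degree $j$ is the Hochschild cohomology $\HH^j(M)$. For a bounded complex $X$ in $\mathcal B$, apply $\HH^j$ to each term and put
\[ H^{j,k}(X)=H^k(\HH^j(X)). \]

\begin{thm}[{\cite{KR, Khovanov}; see also \cite[Section~3.2]{GKS}}]\label{thm:KR}
Up to a shift of $k$, the groups $H^{j,k}(C(\beta))$ are unchanged by braid relations, conjugation and positive stabilization. Negative stabilization raises $j$ by one. Hence, if $L$ is the closure of $\beta$, the set
\[ A(L)=\{\,w(\beta)-n+1+2j\mid H^{j,k}(C(\beta))\neq0\text{ for some }k\,\} \]
depends only on $L$.
\end{thm}

Taking $n=1$, we see that $A(\text{unknot})=\{0\}$. Since $0\le j\le n-1$, we also get the homological Morton--Franks--Williams inequality (see \cite{DGR, Wu}):
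\begin{equation}\label{eq:MFWhom}
\SL(L)+1\le a\le-\SL(\overline L)-1\qquad\text{for all }a\in A(L).
\end{equation}

We write $X\ge r$ if $H^{j,k}(X)=0$ whenever $j<r$, and $X\le r$ if $H^{j,k}(X)=0$ whenever $j>r$. Suppose that $X$ has a finite filtration by subcomplexes which splits in each degree. By the long exact sequence, each of the two conditions passes from the successive quotients to $X$.

\subsection{Two edge maps}
For $M\in\mathcal B$ we have $d_+d_-+d_-d_+=\sum_a(x_a^2-x_a'^2)=0$, because $\sum_ax_a^2$ is a symmetric polynomial. So $d_-$ induces natural maps $\HH^j(M)\to\HH^{j-1}(M)$. Let $\phi(M)$ be the cokernel of $d_-\colon\HH^1(M)\to\HH^0(M)$. This defines an additive functor $\phi$ on $\mathcal B$.

\begin{lem}\label{lem:exact}
For $M\in\mathcal B$, the sequence
\[ 0\to\HH^{n-1}(M)\xrightarrow{d_-}\cdots\xrightarrow{d_-}\HH^0(M)\to\phi(M)\to0 \]
is exact. Moreover, $\phi(R)=R/(\mathfrak h)=\R$, and $\phi(B_{i_1}\otimes_R\dots\otimes_RB_{i_m})=0$ for $m\ge1$.
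\end{lem}
\begin{proof}
For $M=R$ we have $d_+=0$, and $d_-$ is the Koszul differential of the regular sequence $2x_1,\dots,2x_{n-1}$. This settles the case $m=0$.

Let $M=B_i\otimes_RM'=R\otimes_{R^i}M'$ with $M'\in\mathcal B$. Choose $x_1$ proportional to $\alpha_i$, so that $R^i=\R[x_1^2,x_2,\dots,x_{n-1}]$. Identify $M'$ with $1\otimes M'\subset M$. This subspace is preserved by $x_1^2,x_2,\dots,x_{n-1}$ and by all the $x_a'$. Put $u=x_1+x_1'$. Then $u$ is injective on $M'$, and
\[ M=M'\oplus x_1M'=M'\oplus uM'. \]
Let $\Lambda'\subset\Lambda$ be generated by $\theta_2,\dots,\theta_{n-1}$, and put
\[ S=(uM'\otimes\Lambda')\oplus(M'\otimes\theta_1\Lambda')\subset M\otimes\Lambda. \]
Since $(x_1-x_1')u=x_1^2-x_1'^2$, both $d_+$ and $d_-$ preserve $S$. The map $x_1-x_1'\colon M/uM'\to M/M'$ is bijective. So the quotient of $M\otimes\Lambda$ by $S$ is the cone of an isomorphism with respect to $d_+$. Hence $(S,d_+)$ computes $\HH^*(M)$.

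Define $\kappa\colon S\to S$ by
\[ \kappa(uy\otimes\omega)=y\otimes\theta_1\omega,\qquad \kappa(y\otimes\theta_1\omega)=0\qquad(y\in M',\ \omega\in\Lambda'). \]
If we identify $uM'$ with $M'$, then $\kappa$ becomes $\theta_1\wedge$, and
\begin{align*}
d_+&=(x_1^2-x_1'^2)\,\theta_1\wedge+\sum_{a\ge2}(x_a-x_a')\,\theta_a\wedge,\\
d_-&=\iota_1+\sum_{a\ge2}(x_a+x_a')\,\iota_a.
\end{align*}
Thus $\kappa d_++d_+\kappa=0$ and $\kappa d_-+d_-\kappa=1$. Therefore $\kappa$ induces a contracting homotopy of $(\HH^*(M),d_-)$.
\end{proof}

\begin{lem}\label{lem:edge1}
For bounded complexes $X\ge r$ in $\mathcal B$, there is a map
\[ \varepsilon\colon H^{r,k}(X)\longrightarrow H^{k-r}(\phi(X)) \]
which commutes with all chain maps between such complexes. It is an isomorphism if also $X\le r$.
\end{lem}
\begin{proof}
Put $Z_0=\phi(X)$ and $Z_j=d_-(\HH^j(X))$ for $j\ge1$. Lemma~\ref{lem:exact} gives natural short exact sequences of complexes
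\[ 0\to Z_{j+1}\to\HH^j(X)\to Z_j\to0. \]
The middle term is acyclic for $j<r$. So the connecting maps give a natural isomorphism $H^{k-r}(Z_0)\cong H^k(Z_r)$. Define $\varepsilon$ as the map $H^k(\HH^r(X))\to H^k(Z_r)$ followed by the inverse of this isomorphism. If $X\le r$, descending induction from $Z_n=0$ shows that $Z_{r+1}$ is acyclic. Then $\varepsilon$ is an isomorphism.
\end{proof}

\begin{lem}\label{lem:edge2}
Let $X\to Y$ be a surjective chain map of bounded complexes in $\mathcal B$. Suppose that its kernel $Q$, as a complex of bimodules, has no cohomology in degrees greater than $m$. If $X\le r$, $Y\le r$ and $Y\ge r$, then $H^{r,k}(X)\to H^{r,k}(Y)$ is surjective for $k=m+n-1-r$.
\end{lem}
\begin{proof}
For a bounded complex $W$ of bimodules, let $\mathbb H^*(W)$ be the total cohomology of the double complex $W\otimes\Lambda$, formed with $d_+$ and the differential of $W$. Taking cohomology first in the direction of $Q$, we find $\mathbb H^{m+n}(Q)=0$. So $\mathbb H^{m+n-1}(X)\to\mathbb H^{m+n-1}(Y)$ is surjective.

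Taking $d_+$ first gives a spectral sequence from $E_2=H^{j,k}(W)$ to $\mathbb H^{j+k}(W)$. Its $\ell$-th differential changes $(j,k)$ by $(1-\ell,\ell)$. If $W\le r$, no differential enters the row $j=r$, and we obtain a natural edge map $\mathbb H^{r+k}(W)\to H^{r,k}(W)$. For $W=Y$ only this row is nonzero, so the edge map is an isomorphism. The claim follows by naturality.
\end{proof}

\section{An estimate for the maximal self-linking number}\label{sec:key}
In this section, we prove the estimate from which Theorems~\ref{thm:main} and \ref{thm:surface} follow. The computation of $s$ in it is the squeezing argument of Feller, Lewark and Lobb \cite{FLL}. The main point is the last inequality.

\begin{thm}\label{thm:key}
Let $D$ be a diagram of a link $L$. Let $\cP$ be a set of $p$ positive crossings and $\cN$ a set of $q$ negative crossings of $D$. Let $L_\cP$ be the link obtained by smoothing $\cN$, and $L_\cN$ the link obtained by smoothing $\cP$. Suppose that smoothing both $\cP$ and $\cN$ gives the unknot, and that
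\[ \SL(L_\cP)\ge p-1,\qquad \SL(\overline{L_\cN})\ge q-1. \]
Then $s(L)=p-q$. If $q>0$, then $\SL(L)\le s(L)-3$.
\end{thm}
\begin{proof}
By \eqref{eq:bennequin}, we have
\[ p-q\le s(L_\cP)-q\le s(L)\le s(L_\cN)+p\le p-q. \]
So $s(L)=p-q$. From now on, let $q>0$.

Vogel's algorithm \cite{Vogel} turns $D$ into a closed braid by isotopies of $S^2$ and by second Reidemeister moves away from the existing crossings. These operations commute with smoothing crossings of $\cP\cup\cN$. So we may assume that $D$ is the closure of a word $\beta$ on $n$ strands, and that $\cP$ and $\cN$ are sets of letters of $\beta$. Let $\beta_\cP$, $\beta_\cN$ and $\beta_0$ be obtained from $\beta$ by deleting $\cN$, $\cP$ and $\cP\cup\cN$, respectively. Their closures are $L_\cP$, $L_\cN$ and the unknot. Put $w_0=w(\beta_0)$. Since $A(\text{unknot})=\{0\}$, the number
\[ r=(n-1-w_0)/2 \]
is an integer, and $C(\beta_0)$ is both $\ge r$ and $\le r$.

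For $\beta_\cP$, $\beta_\cN$ and $\beta$, the quantity $w-n+1+2j$ equals
\[ p+2(j-r),\qquad -q+2(j-r),\qquad p-q+2(j-r), \]
respectively. Hence \eqref{eq:MFWhom} and the assumptions give $C(\beta_\cP)\ge r$ and $C(\beta_\cN)\le r$. By \eqref{eq:MFWhom} again, it is enough to show that $C(\beta)\ge r$ is false.

Put $X=C(\beta)$. Let $Y$ be obtained from $X$ by replacing the factor $T_i^{-1}$ of each letter of $\cN$ by $K_i$. Let $X'\subset X$ and $Y'\subset Y$ be the subcomplexes obtained by replacing the factor $T_i$ of each letter of $\cP$ by its term $R$ in degree $1$. The inclusions $f$ and the maps \eqref{eq:pi} form a commutative square
\[
\begin{CD}
X' @>{f}>> X\\
@V{\pi}VV @VV{\pi}V\\
Y' @>{f}>> Y.
\end{CD}
\]
The complex $X'$ is a shift of $C(\beta_\cN)$. Filtering each $K_i$ by its two terms, we see that $Y$ is built from shifts of $C(\beta_\cP)$, and $Y'$ from shifts of $C(\beta_0)$. These filtrations split in each degree. Therefore
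\begin{equation}\label{eq:support}
X'\le r,\qquad Y\ge r,\qquad Y'\ge r,\qquad Y'\le r.
\end{equation}

Next we apply $\phi$. By Lemma~\ref{lem:exact}, only the summands in which every tensor factor is $R$ survive, and multiplication by $\alpha_i$ becomes zero. This gives the following.
\begin{itemize}
\item[(a)] $\phi(X)$ is $\R$, placed in degree $w_0+p-q$. In particular, $H^{w_0+p}(\phi(X))=0$.
\item[(b)] $\phi(Y')$ has zero differential, and it is $\R$ in degree $w_0+p$.
\item[(c)] $f\colon\phi(Y')\to\phi(Y)$ is an isomorphism.
\end{itemize}

The map $\pi\colon X'\to Y'$ is surjective, and we claim that its kernel has no cohomology in degrees greater than $p$. Change the letters of $\cN$ one at a time. This filters the kernel, and each quotient is a tensor product of complexes of the forms $T_i^{\pm1}$, $K_i$ and $J_i$, with degrees raised by $p$. None of these factors has cohomology in positive degrees; for $T_i$ this is the surjectivity of $\mu$. Their terms are free on both sides, so the same is true of their tensor product. The claim follows.

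Put $k=p+n-1-r$, so that $k-r=w_0+p$. By \eqref{eq:support} and Lemmas~\ref{lem:edge2} and \ref{lem:edge1}, the composite
\[ H^{r,k}(X')\xrightarrow{\ \pi\ }H^{r,k}(Y')\xrightarrow{\ \varepsilon\ }H^{w_0+p}(\phi(Y')) \]
is surjective. By (b), there is $\eta\in H^{r,k}(X')$ with $\varepsilon\pi\eta\neq0$. Since $Y'\ge r$ and $Y\ge r$, naturality and (c) give
\[ \varepsilon\pi f\eta=\varepsilon f\pi\eta=f\varepsilon\pi\eta\neq0. \]
Suppose that $X\ge r$. Then $\varepsilon$ is defined for $X$ too, and $\varepsilon\pi f\eta=\pi\varepsilon f\eta$. But $\varepsilon f\eta$ lies in $H^{w_0+p}(\phi(X))$, which is zero by (a). This is a contradiction.
\end{proof}

\section{Characterization of positive links}\label{sec:positive}
In this section, we apply Theorem~\ref{thm:key} to homogeneous diagrams.

\begin{lem}\label{lem:homog}
Let $D$ be a connected homogeneous diagram of $L$, and let $p$ and $q$ be as in Lemma~\ref{lem:tree}. Then
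\begin{equation}\label{eq:s}
s(L)=p-q=w(D)-O(D)+2O_+(D)-1.
\end{equation}
If $D$ has a negative crossing which is not nugatory, then $\delta(L)\ge2$.
\end{lem}

Formula \eqref{eq:s} is due to Abe \cite{Abe} and Abe--Tagami \cite{AT}.

\begin{proof}
Take $\cP$ and $\cN$ as in Lemma~\ref{lem:tree}. Smoothing both sets leaves a diagram whose Seifert graph is a tree, and this represents the unknot. Now smooth only $\cN$. The remaining negative crossings are nugatory, so we may change them. We get a positive diagram of $L_\cP$ with $O(D)$ Seifert circles and $O(D)-1+p$ crossings. Hence $\SL(L_\cP)\ge p-1$. In the same way, $\SL(\overline{L_\cN})\ge q-1$. The lemma now follows from Theorem~\ref{thm:key} and Lemma~\ref{lem:tree} (2), (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
$(1)\Rightarrow(2)$ A positive diagram is homogeneous, and the link it represents is quasipositive by \cite{Nakamura, Rudolph-pos}.

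$(2)\Rightarrow(3)$ This is Lemma~\ref{lem:delta} (1).

$(3)\Rightarrow(4)$ This follows from \eqref{eq:bennequin}.

$(4)\Rightarrow(1)$ Let $D$ be any homogeneous diagram of $L$. Since $\delta(L)=0$, Lemma~\ref{lem:delta} (2) shows that each connected component of $D$ represents a link with $\delta=0$. By Lemma~\ref{lem:homog}, all negative crossings of $D$ are nugatory. Changing them gives a positive diagram of $L$. If $D$ is reduced, there is nothing to change.
\end{proof}

\begin{rem}
Homogeneous connected diagrams are characterized by the vanishing of $\Delta(D)=O(D)+1-O_+(D)-O_-(D)$ \cite{Abe, AT}. Theorem~\ref{thm:main} does not extend to $\Delta(D)=1$. Indeed, the closure of $(\sigma_1^3\sigma_2\sigma_1^{-3})\sigma_2$ is a diagram of $8_{20}$ or its mirror image with $\Delta=1$. This knot is quasipositive, nontrivial and slice, so it is not positive.
\end{rem}

\section{Quasipositivity of pseudo-alternating links}\label{sec:pseudo}
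In this section, we pass from diagrams to Seifert surfaces.

A Seifert surface is \emph{quasipositive} if it is isotopic to the braided surface made of $n$ disks and $m$ positive embedded bands, for some $n$ and $m$. The boundaries of such surfaces are the strongly quasipositive links. If $F$ is connected and quasipositive, then
\begin{equation}\label{eq:qp}
\SL(\partial F)\ge m-n=b_1(F)-1.
\end{equation}
We use two known facts. Seifert's algorithm applied to a positive diagram gives a quasipositive surface \cite{Nakamura, Rudolph-pos}. A Murasugi sum of quasipositive surfaces is quasipositive \cite{Rudolph-plumb}.

\begin{proof}[Proof of Theorem~\ref{thm:surface}]
Choose a diagram of $L$ in which a short piece of each band appears as two parallel arcs with nothing between them. Insert two opposite half twists into each such piece. This creates one positive and one negative crossing, and smoothing either of them cuts the band. Let $\cP$ consist of these positive crossings on the bands of $F_+$, and $\cN$ of these negative crossings on the bands of $F_-$. Then $p=b_1(F_+)$, $q=b_1(F_-)$, $L_\cP=\partial F_+$ and $L_\cN=\partial F_-$. Smoothing both sets gives $\partial E$. By \eqref{eq:qp}, Theorem~\ref{thm:key} applies. The last assertion follows from Lemma~\ref{lem:delta} (1).
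\end{proof}

A \emph{primitive flat surface} is obtained by Seifert's algorithm from a connected special alternating diagram. Such a diagram is positive or negative. A \emph{generalized flat surface} is built from primitive flat surfaces by successive Murasugi sums, each of which identifies a Seifert disk of the new piece with a Seifert disk already present. A link is \emph{pseudo-alternating} if it bounds a generalized flat surface \cite{MM}; see also \cite[Section~7]{AT}.

A \emph{Hopf-plumbed basket} is obtained from a disk by successively plumbing Hopf bands along arcs in that disk. By Rudolph \cite{Rudolph-Hopf}, the $\cT$-homogeneous links are the boundaries of Hopf-plumbed baskets. The $\cT$-positive links are the boundaries of those baskets in which all Hopf bands are positive. We take these descriptions as definitions.

\begin{proof}[Proof of Theorem~\ref{thm:pseudo}]
(1) Let $F$ be a generalized flat surface. Choose a spanning tree in the Seifert graph of each primitive piece. The Seifert disks and the bands of these trees form a disk $E$. Let $F_+$ be the union of $E$ and the positive pieces, and $F_-$ the union of $E$ and the negative pieces. The surface $F_+$ is obtained by the same sequence of Murasugi sums as $F$, with each negative piece replaced by a disk. So $F_+$ is quasipositive. Likewise $F_-$ is quasinegative. If $\partial F$ is quasipositive, Theorem~\ref{thm:surface} gives $F_-=E$. Then $F=F_+$, and $\partial F$ is strongly quasipositive. The converse is clear.

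(2) Let $F$ be a Hopf-plumbed basket with initial disk $E$. Let $F_+$ and $F_-$ be the baskets formed by its positive and its negative Hopf bands, respectively. They are quasipositive and quasinegative. If $\partial F$ is quasipositive, Theorem~\ref{thm:surface} shows that there is no negative Hopf band. Conversely, a basket of positive Hopf bands is quasipositive.

(3) Let $E$ be the polygon along which the sum is taken. Each of $F_+$ and $F_-$ is connected and has nonempty boundary. So, up to isotopy, each is obtained by attaching bands to $E$ along its own set of alternate edges. Theorem~\ref{thm:surface} applies.
\end{proof}

\begin{rem}
In (1) one cannot conclude that the link is positive. The knot $10_{145}$, with suitable chirality, is pseudo-alternating, strongly quasipositive and not positive \cite[Sections~6 and 7]{AT}.
\end{rem}

\section{The HOMFLYPT polynomials of homogeneous links}\label{sec:homfly}
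In this section, we prove Theorems~\ref{thm:homfly} and \ref{thm:alt}. From the previous sections we need only Section~\ref{sec:prelim} and the known formula \eqref{eq:s}.

\subsection{Ito's conjecture}
We normalize $P_L$ by $v^{-1}P_+-vP_-=zP_0$ and $P_{\mathrm{unknot}}=1$. Put $e(L)=\mindeg_vP_L$. All exponents of $v$ in $P_L$ are congruent to $\sharp L-1$ modulo $2$. For a diagram $D$ of $L$, put $b(D)=c_+(D)+c_-(D)-O(D)+1$. Morton \cite{Morton} proved that
\begin{equation}\label{eq:Morton}
\SL(L)+1\le e(L),\qquad \maxdeg_zP_L\le b(D).
\end{equation}
The first inequality is also due to Franks and Williams \cite{FW}.

The skein relation gives $P_L(t,t^{-1}-t)=1$. This identity is the classical source of the inequality $e(L)\le\maxdeg_zP_L$. We use it as follows.

\begin{lem}\label{lem:corner}
Suppose that every monomial $v^iz^j$ of $P_L$ satisfies $i\ge i_0$ and $j\le j_0$. Then $v^{i_0}z^{j_0}$ occurs in $P_L$ if and only if $i_0=j_0$.
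\end{lem}
\begin{proof}
Substitute $v=t$ and $z=t^{-1}-t$, and expand in Laurent series at $t=0$. The lowest term of $v^iz^j$ is $t^{i-j}$. For the monomials of $P_L$ we have $i-j\ge i_0-j_0$, with equality only for $(i,j)=(i_0,j_0)$. So the coefficient of $v^{i_0}z^{j_0}$ in $P_L$ is the coefficient of $t^{i_0-j_0}$ in the constant $1$.
\end{proof}

Let $h_D(v)$ be the coefficient of $z^{b(D)}$ in $P_L$. The next lemma is contained in Cromwell's work \cite{Cromwell}, as Ito \cite{Ito2} observed. We include a short proof.

\begin{lem}\label{lem:top}
Let $D$ be a connected homogeneous diagram, and let $p$ and $q$ be as in Lemma~\ref{lem:tree}. Then $b(D)=p+q$, $h_D\neq0$ and $\mindeg h_D\le p-q$.
\end{lem}
\begin{proof}
The number $b(D)$ is the first Betti number of the Seifert graph, which is $p+q$. If $D$ is positive, then $e(L)\ge w(D)-O(D)+1=b(D)$. So $v^{b(D)}$ occurs in $h_D$ by \eqref{eq:Morton} and Lemma~\ref{lem:corner}. If $D$ is negative, then $v^{-b(D)}$ occurs in $h_D$, since $P_{\overline L}(v,z)=P_L(-v^{-1},z)$.

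In general, $D$ is a $*$-product of positive diagrams and negative diagrams. The values of $b$ add up to $p$ over the positive factors and to $q$ over the negative ones. Murasugi and Przytycki \cite{MP-star} proved that $h_{D_1*D_2}=h_{D_1}h_{D_2}$. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:homfly}]
First let $D$ be connected. By Lemma~\ref{lem:top} and \eqref{eq:s}, we have $e(L)\le p-q=s(L)$. Suppose that equality holds. Then $v^{p-q}z^{p+q}$ occurs in $P_L$, and every monomial $v^iz^j$ of $P_L$ has $i\ge p-q$ and $j\le p+q$. Lemma~\ref{lem:corner} gives $q=0$. So $q>0$ implies $e(L)<s(L)$. Both numbers are congruent to $\sharp L-1$ modulo $2$, and hence $e(L)\le s(L)-2$.

Since $P_{L_1\sqcup L_2}=z^{-1}(v^{-1}-v)P_{L_1}P_{L_2}$, the difference $s-e$ is additive under split union. It is nonnegative for each connected component of a homogeneous diagram. Together with Lemma~\ref{lem:tree} (2), this proves the first assertion. We have also shown that every homogeneous link satisfies
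\[ \SL(L)+1\le e(L)\le s(L)\le1-\chi_4(L). \]
If $L$ is positive, all four terms are equal by Lemma~\ref{lem:delta} (1). If $L$ is not positive, the middle inequality is strict.
\end{proof}

\subsection{Alternating links}
We combine Lemma~\ref{lem:corner} with the Jones polynomial $V_L(t)=P_L(t,t^{1/2}-t^{-1/2})$.

\begin{proof}[Proof of Theorem~\ref{thm:alt}]
The diagram $D$ is homogeneous \cite{Cromwell}. We omit $D$ and $L$ from the notation. The upper bound follows from \eqref{eq:s} and $\SL\ge w-O$. For the lower bound, by \eqref{eq:Morton} it is enough to show that $e\le s-O_+$.

Let $n_A$ be the number of circles in the all-$A$ state of $D$. Since $D$ is reduced and alternating, the theorem of Kauffman, Murasugi and Thistlethwaite (see \cite[Chapter~5]{Lickorish}) gives
\[ 2\mindeg V_L=c_+-2c_--n_A+1. \]
At a positive crossing, the $A$-smoothing is the oriented smoothing. So $n_A$ is also the number of $A$-circles of the diagram $D^-$ obtained by smoothing all positive crossings. This diagram is negative and alternating. It has $c_-$ crossings and $O_-$ connected components, and its $B$-circles are the $O$ Seifert circles. In a connected alternating diagram with $c$ crossings, the numbers of $A$-circles and $B$-circles add up to $c+2$. Hence $n_A=c_-+2O_--O$. By Lemma~\ref{lem:tree} (3), we obtain
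\[ 2\mindeg V_L=p-q-2c_-. \]

Under the substitution defining $V_L$, the lowest term of $v^iz^j$ has degree $i-j/2$. So $P_L$ has a monomial $v^iz^j$ with $2i-j\le p-q-2c_-$. Since $j\le p+q$, we get
\[ e\le i\le p-c_-=s-O_++1. \]
If $e=p-c_-$, then $i=e$ and $j=p+q$. Lemma~\ref{lem:corner} then gives $p-c_-=p+q$, which contradicts $c_->0$. Therefore $e\le s-O_+$.

It remains to give examples. For $m\ge1$, let $A_m$ be the two-bridge link which bounds an unknotted annulus and whose standard diagram has $2m$ negative crossings. Its Seifert graph is a cycle of length $2m$. The skein relation gives $P_{A_m}=v^{-2}P_{A_{m-1}}-v^{-1}z$, where $A_0$ is the two-component unlink. Hence $e(A_m)=-2m-1$. The Morton--Franks--Williams bound for the braid index is sharp for two-bridge links \cite{Murasugi}, so $\SL(A_m)+1=e(A_m)$. The equality $\SL+1=e$ is preserved by connected sum, because $e$ is additive and $\SL+1$ is superadditive.

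Let $L$ be a connected sum of $A_m$ and $\ell\ge0$ copies of $A_1$, drawn as a reduced alternating negative diagram. Then $O_+=2m+\ell$, $s=-1-\ell$ and $\SL+1=-2m-1-3\ell$. So $\delta(L)=2m+2\ell$. Given integers $N$ and $d$ with $N\le2d\le2N-2$, the choice $m=N-d$ and $\ell=2d-N$ gives $O_+=N$ and $\delta(L)=2d$.
\end{proof}

\begin{rem}
Let $D$ be as in Theorem~\ref{thm:alt}. Then $\SL(L)=s(L)-3$ if and only if $O_+(D)=2$, that is, if and only if all negative crossings of $D$ join the same two Seifert circles. In particular, the constant $3$ in Theorems~\ref{thm:surface} and \ref{thm:key} cannot be improved.
\end{rem}

Two questions remain. The first is closely related to the conjecture of Murasugi and Przytycki on the braid index of alternating links \cite{MP-index}.

\begin{question}\label{q:exact}
What is the exact value of $\SL(L)$ in terms of a reduced alternating diagram of $L$?
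\end{question}

\begin{question}
Does $\mindeg_vP_L\le s(L)-2$ hold for every pseudo-alternating link which is not strongly quasipositive?
\end{question}

\begin{thebibliography}{99}
\bibitem{Abe} T. Abe, \emph{The Rasmussen invariant of a homogeneous knot}, Proc. Amer. Math. Soc. \textbf{139} (2011), 2647--2656.
\bibitem{AT} T. Abe and K. Tagami, \emph{Characterization of positive links and the $s$-invariant for links}, Canad. J. Math. \textbf{69} (2017), 1201--1218.
\bibitem{Baader} S. Baader, \emph{Quasipositivity and homogeneity}, Math. Proc. Cambridge Philos. Soc. \textbf{139} (2005), 287--290.
\bibitem{BW} A. Beliakova and S. Wehrli, \emph{Categorification of the colored Jones polynomial and Rasmussen invariant of links}, Canad. J. Math. \textbf{60} (2008), 1240--1266.
\bibitem{BT} B. Bode and P. Tru\"ol, \emph{On $\cT$-positive links}, arXiv:2605.10502.
\bibitem{Cromwell} P. R. Cromwell, \emph{Homogeneous links}, J. London Math. Soc. (2) \textbf{39} (1989), 535--552.
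\bibitem{DGR} N. Dunfield, S. Gukov and J. Rasmussen, \emph{The superpolynomial for knot homologies}, Experiment. Math. \textbf{15} (2006), 129--159.
\bibitem{FLL} P. Feller, L. Lewark and A. Lobb, \emph{Squeezed knots}, arXiv:2202.12289.
\bibitem{FW} J. Franks and R. F. Williams, \emph{Braids and the Jones polynomial}, Trans. Amer. Math. Soc. \textbf{303} (1987), 97--108.
\bibitem{GKS} E. Gorsky, O. Kivinen and J. Simental, \emph{Algebra and geometry of link homology}, arXiv:2108.10356.
\bibitem{IS} N. Iida and T. Suzuki, \emph{Bennequin-sharp links are strongly quasipositive}, arXiv:2611.38740.
\bibitem{Ito1} T. Ito, \emph{On homogeneous quasipositive links}, J. Knot Theory Ramifications \textbf{31} (2022), Paper No. 2250080.
\bibitem{Ito2} T. Ito, \emph{A slice Cromwell inequality of homogeneous links}, arXiv:2504.13491.
\bibitem{Kawamura} T. Kawamura, \emph{An estimate of the Rasmussen invariant for links and the determination for certain pretzel links}, Topology Appl. \textbf{196} (2015), 558--574.
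\bibitem{Khovanov} M. Khovanov, \emph{Triply-graded link homology and Hochschild homology of Soergel bimodules}, Internat. J. Math. \textbf{18} (2007), 869--885.
\bibitem{KR} M. Khovanov and L. Rozansky, \emph{Matrix factorizations and link homology II}, Geom. Topol. \textbf{12} (2008), 1387--1425.
\bibitem{Lickorish} W. B. R. Lickorish, \emph{An introduction to knot theory}, Graduate Texts in Mathematics 175, Springer, 1997.
\bibitem{Lobb} A. Lobb, \emph{Computable bounds for Rasmussen's concordance invariant}, Compos. Math. \textbf{147} (2011), 661--668.
\bibitem{MMSW} C. Manolescu, M. Marengon, S. Sarkar and M. Willis, \emph{A generalization of Rasmussen's invariant, with applications to surfaces in some four-manifolds}, Duke Math. J. \textbf{172} (2023), 231--311.
\bibitem{MM} E. J. Mayland, Jr. and K. Murasugi, \emph{On a structural property of the groups of alternating links}, Canad. J. Math. \textbf{28} (1976), 568--588.
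\bibitem{Morton} H. R. Morton, \emph{Seifert circles and knot polynomials}, Math. Proc. Cambridge Philos. Soc. \textbf{99} (1986), 107--109.
\bibitem{Murasugi} K. Murasugi, \emph{On the braid index of alternating links}, Trans. Amer. Math. Soc. \textbf{326} (1991), 237--260.
\bibitem{MP-star} K. Murasugi and J. H. Przytycki, \emph{The skein polynomial of a planar star product of two links}, Math. Proc. Cambridge Philos. Soc. \textbf{106} (1989), 273--276.
\bibitem{MP-index} K. Murasugi and J. H. Przytycki, \emph{An index of a graph with applications to knot theory}, Mem. Amer. Math. Soc. \textbf{106} (1993), no. 508.
\bibitem{Nakamura} T. Nakamura, \emph{Four-genus and unknotting number of positive knots and links}, Osaka J. Math. \textbf{37} (2000), 441--451.
\bibitem{Orevkov} S. Yu. Orevkov, \emph{On alternating quasipositive links}, arXiv:2007.00093.
\bibitem{Rasmussen} J. Rasmussen, \emph{Khovanov homology and the slice genus}, Invent. Math. \textbf{182} (2010), 419--447.
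\bibitem{Rasmussen-diff} J. Rasmussen, \emph{Some differentials on Khovanov--Rozansky homology}, Geom. Topol. \textbf{19} (2015), 3031--3104.
\bibitem{Rudolph-braided} L. Rudolph, \emph{Braided surfaces and Seifert ribbons for closed braids}, Comment. Math. Helv. \textbf{58} (1983), 1--37.
\bibitem{Rudolph-plumb} L. Rudolph, \emph{Quasipositive plumbing (constructions of quasipositive knots and links, V)}, Proc. Amer. Math. Soc. \textbf{126} (1998), 257--267.
\bibitem{Rudolph-pos} L. Rudolph, \emph{Positive links are strongly quasipositive}, Geom. Topol. Monogr. \textbf{2} (1999), 555--562.
\bibitem{Rudolph-Hopf} L. Rudolph, \emph{Hopf plumbing, arborescent Seifert surfaces, baskets, espaliers, and homogeneous braids}, Topology Appl. \textbf{116} (2001), 255--277.
\bibitem{Vogel} P. Vogel, \emph{Representation of links by braids: a new algorithm}, Comment. Math. Helv. \textbf{65} (1990), 104--113.
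\bibitem{Wu} H. Wu, \emph{Braids, transversal links and the Khovanov--Rozansky theory}, Trans. Amer. Math. Soc. \textbf{360} (2008), 3365--3389.
\bibitem{Yamada} S. Yamada, \emph{The minimal number of Seifert circles equals the braid index of a link}, Invent. Math. \textbf{89} (1987), 347--356.
\end{thebibliography}
\end{document}
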